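# What the quotient matrix determines: triples and quadruples in equitable partitions of Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'eva and Krotov showed that the distribution of triples of vertices in an equitable partition of the binary hypercube is determined by the quotient matrix, and Krotov gave formulas for it. We extend the formulas to all alphabets and to tuples of any length. We determine all linear invariants of triples over every alphabet, and of quadruples in the hypercube. The obstructions are one explicit cubic and three explicit quartics, respectively. This answers a question of Bespalov, Krotov, Matiushev, Taranenko and Vorob'ev. We also classify the configurations whose colour distribution is determined by the quotient matrix, and solve the three numbered problems of Krotov's paper.

## 1. Introduction

### 1.1. Notation

The Hamming graph $H(n,q)$ has vertex set $V=Q^n$, where $|Q|=q\ge2$, and adjacency matrix $A$. An ordered partition $(C_1,\dots,C_m)$ of $V$ is *equitable* with *quotient matrix* $S$ if each vertex of $C_i$ has $S_{ij}$ neighbours in $C_j$. Vertices of $C_i$ have *colour* $i$.

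Fix $k\ge3$. The *pattern* of a $k$-tuple of letters records which letters are equal. Pattern $0$ means that all are equal. Pattern $i$, for $1\le i\le k$, means that the $i$th letter differs from the others, which are equal. The remaining patterns are *core patterns*.

The *type* $r=(r_\pi)$ of $(x^1,\dots,x^k)\in V^k$ lists the number of coordinates with each pattern $\pi$. Types correspond to the orbits of $\operatorname{Aut}H(n,q)$ on $V^k$. The *size* of $r$ is $|r|=n-r_0$. A type is a *core type* if $r_1=\dots=r_k=0$.

Let $T^r$ be the row vector whose entry $T^r_{j_1\dots j_k}$ counts the tuples of type $r$ in $C_{j_1}\times\dots\times C_{j_k}$. Write $T^0$ for the type of size zero. Put
$$T(X)=\sum_r T^rX^r,\qquad X^r=\prod_\pi X_\pi^{r_\pi},$$
and let $T^{\rm core}(X)$ be the same sum over core types. The entries of $T(X)$ lie in $R_n$, the space of complex forms of degree $n$ in the $X_\pi$.

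Let $S_i=I\otimes\dots\otimes S\otimes\dots\otimes I$, with $S$ in position $i$, and put
$$N_i=\big((q-1)nI-S_i\big)/q .$$
Let $o$ be the point with $X_0=1$ and all other coordinates zero. Powers of numbers near $1$ are principal values.

A *statistic* is a combination $\sum_r\kappa_rT^r$ with constant coefficients. It is an *invariant* if it agrees on any two equitable partitions of $H(n,q)$ that have the same quotient matrix.

### 1.2. Previous results

The matrix $S$ determines the cell sizes. It also determines the number of vertices of $C_j$ at each distance from any given vertex of $C_i$. This is the classical *distance invariance*; see [3].

For $q=2$ and $k=3$, Vasil'eva [1] proved the analogous statement for triples with a fixed first vertex, called *strong distance invariance*. Krotov [2, Theorems 2 and 3] gave recursions for these counts and the formula
$$T(X)=T^0\,L_0^{\,nI-M}\prod_{i=1}^3L_i^{\,M-N_i},\qquad M=\tfrac12(N_1+N_2+N_3). \tag{1}$$
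Here $L_0=X_0+X_1+X_2+X_3$, $L_1=X_0+X_1-X_2-X_3$, and $L_2,L_3$ are defined symmetrically. Thus all $\binom{n+3}3$ vectors $T^r$ are invariants.

For $q>2$, relations between distance distributions in orthogonal faces are known [5, 6], but the natural generalization of the triple distribution is not invariant. Bespalov et al. [4, §3.2] call the result of [1, 2] the strongest known generalization of distance invariance. They add: "The existence of similar strong invariants for $q>2$ is an open problem."

More recently, Terwilliger [7] and Martin and Terwilliger [8] studied the action of the three adjacency operators on automorphism-invariant functions of triples. To my knowledge, the invariants have not been determined for $q>2$ or for $k>3$.

### 1.3. New results

**Theorem 1 (all $q$ and $k$).**

(a) There are polynomials $P_{r,c}$ of degree at most $|r|-|c|$, independent of the partition, such that
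$$T^r=\sum_{c\text{ core},\ |c|\le|r|}T^c\,P_{r,c}(S_1,\dots,S_k).$$

(b) There are functions $\xi(X),z_1(X),\dots,z_k(X)$, analytic near $o$ and depending only on $q$ and $k$, such that
$$T(X)=T^{\rm core}(\xi)\,z_1^{N_1}\cdots z_k^{N_k}.$$

For $(q,k)=(2,3)$ there are no core patterns, and we recover the situation of [2]. We obtain complete answers in the next two cases.

**Case A: $k=3$, $q\ge3$.** The only core pattern is "three different letters"; call it $4$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $X_1,X_2,X_3$. Put
$$\begin{aligned}
L_0&=X_0+(q-1)\sigma_1+(q-1)(q-2)X_4,\\
L_4&=X_0-\sigma_1+2X_4,\\
L_i&=L_4+q(X_i-X_4)\qquad(i=1,2,3),\\
\Phi&=(L_0L_4^2-L_1L_2L_3)/q^2 .
\end{aligned}$$

**Case B: $k=4$, $q=2$.** Patterns are the elements of $G=\mathbb F_2^4/\langle1111\rangle$. Patterns $1,\dots,4$ are the unit vectors, and the core patterns are $\alpha=1100$, $\beta=1010$, $\gamma=1001$. Let $G_0=\{0,\alpha,\beta,\gamma\}$. Core quadruples are those with $x^1+x^2+x^3+x^4=0$.

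For each even subset $J\subseteq\{1,2,3,4\}$ put $L_J=\sum_\pi(-1)^{|\pi\cap J|}X_\pi$. Also put
$$\begin{aligned}
\Psi_\alpha&=X_0X_\alpha+X_\beta X_\gamma-X_1X_2-X_3X_4,\\
\Psi_\beta&=X_0X_\beta+X_\alpha X_\gamma-X_1X_3-X_2X_4,\\
\Psi_\gamma&=X_0X_\gamma+X_\alpha X_\beta-X_1X_4-X_2X_3 .
\end{aligned}$$

**Theorem 2 (closed formulas).** The following hold for $X$ near $o$.

(A) In Case A, put
$$\lambda_0=1+(q-1)(q-2)t,\qquad \lambda_1=\lambda_2=\lambda_3=1-(q-2)t,\qquad \lambda_4=1+2t .$$
Let $t=t(X)$ be the root near $0$ of $L_1L_2L_3\,\lambda_0\lambda_4^2=L_0L_4^2\,\lambda_1^3$. Then, with $M$ as in (1),
$$T(X)=T^{\rm core}(1,0,0,0,t)\,\Big(\frac{L_0}{\lambda_0}\Big)^{nI-M}\prod_{i=1}^3\Big(\frac{L_i}{\lambda_i}\Big)^{M-N_i}.$$
In particular, (1) holds for every $q$ on the hypersurface $\Phi=0$, where $t=0$.

(B) In Case B, put $\xi_\eta=\frac18\sum_J(-1)^{|\eta\cap J|}\sqrt{L_JL_{J^c}}$ for $\eta\in G_0$, and $\xi_1=\dots=\xi_4=0$. Then
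$$T(X)=T^{\rm core}(\xi)\prod_J L_J^{\,\left(\sum_{i\notin J}S_i-\sum_{i\in J}S_i\right)/8}.$$

The main result says exactly how much of $T(X)$ is determined by $S$, and how much extra data gives the rest. Define an ideal $\mathfrak a$ and integers $D,e$ as follows.

| Case | $\mathfrak a$ | $D$ | $e$ |
|---|---|---|---|
| A | $(\Phi)$ | $\lfloor n/3\rfloor$ | $1$ |
| B | $(\Psi_\alpha\Psi_\beta,\ \Psi_\alpha\Psi_\gamma,\ \Psi_\beta\Psi_\gamma)$ | $\lfloor n/2\rfloor$ | $3$ |

**Theorem 3 (all invariants).** In Cases A and B the following hold for every $n$.

(a) The matrix $S$ determines $T(X)$ modulo $\mathfrak a$, and this is best possible. More precisely, the entries of the differences $T(X)-T'(X)$, over all pairs of equitable partitions with equal quotient matrices, span exactly $\mathfrak a\cap R_n$.

Hence $\sum\kappa_rT^r$ is an invariant if and only if the functional $X^r\mapsto\kappa_r$ annihilates $\mathfrak a\cap R_n$. The space of invariants has dimension
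$$\binom{n+4}4-\binom{n+1}4\sim\frac{n^3}2\quad\text{in Case A},$$
$$\binom{n+7}7-3\binom{n+3}7+2\binom{n+1}7\sim\frac{n^5}{10}\quad\text{in Case B}.$$

(b) Strong distance invariance holds modulo $\mathfrak a$. That is, for $v\in C_i$, the enumerator of the tuples in $\{v\}\times C_{j_2}\times\dots\times C_{j_k}$ is congruent to $T_{ij_2\dots j_k}(X)/|C_i|$.

(c) Every $T^r$ can be written as $\sum_cT^cP'_{r,c}(S_1,\dots,S_k)$, where the polynomials are independent of the partition and $c$ runs only over the $\binom{D+e}{e}$ core types of size at most $D$. No family of fewer statistics has this property.

Call a tuple of vertices *forced* if the numbers of tuples with prescribed colours in its orbit are determined by $S$, for all equitable partitions.

**Theorem 4 (tuples of any length).**

(a) For $q\ge3$ and $n\ge4$, a tuple is forced if and only if it has at most two distinct vertices.

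(b) For $q=2$ and every $n$, a tuple is forced if and only if, after replacing some of its vertices by their antipodes, it has at most three distinct vertices or lies in a ball of radius $1$.

Finally, we solve Problems 1–3 of [2]. Part (c) below was checked there by computer for $n\le100$. It shows that nonnegativity of the triple counts implies Fon-Der-Flaass's bound $c-a\le n/3$ for equitable partitions [10].

**Theorem 5.** Let $q=2$ and $k=3$.

(a) Some distance invariant subset of $H(24,2)$ is not strongly distance invariant.

(b) There are two distance invariant subsets of $H(6,2)$ with equal distance distributions and different triple distributions.

(c) Let $S=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be a nonnegative integer matrix with row sums $n$. Suppose that $b>c>0$, that $(b+c)/\gcd(b,c)$ divides $2^n$, and that $c-a>n/3$. Let $\ell$ be the odd number in $\{n-1,n\}$. Then the recursions of [2] give $T^r_{111}<0$ for some $r$ with $r_1=0$ and $r_2+r_3=\ell$.

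**Sources of ideas.** The recursion in Theorem 1(a) extends Krotov's. The reduction to cores is analogous to generating sets for configuration counts in Steiner triple systems [11]. The forms $L$ are the Fourier coordinates used in phylogenetics, where $\Phi$ and the $\Psi_\eta$ occur as equations of Jukes–Cantor models [9]. No result from [9] or [11] is needed below.

## 2. Proof of Theorem 1

**Part (a).** An entry of $T^rS_i$ counts pairs $(x,y)$ of tuples as follows: $y$ has the prescribed colours, $x$ has type $r$, and $x$ is obtained by moving $y^i$ to a neighbour. Hence
$$T^rS_i=\sum_s b_i(s,r)\,T^s,$$
where $b_i(s,r)$ is the number of such moves that turn a fixed tuple of type $s$ into one of type $r$. These numbers do not depend on the partition.

A move decreases the size only if it turns a coordinate of pattern $i$ into one of pattern $0$. Given $s$ with $s_i>0$, let $r$ be the type obtained by such a move. Then
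$$s_iT^s=T^rS_i-\sum_{|s'|<|s|}b_i(s',r)\,T^{s'} .$$
Induction on $|s|$ proves (a).

**A group action.** Regard $X=(X_\pi)$ as a function on $Q^k$ that depends only on the pattern. The monomial attached to a tuple $x$ is then $\prod_{j=1}^nX(x^1_j,\dots,x^k_j)$.

Let $P$ be the $q\times q$ matrix with all entries $1/q$, and put $K(z)=P+z(I-P)$. For $z\in(\mathbb C^*)^k$ define
$$z\cdot X=\big(K(z_1)\otimes\dots\otimes K(z_k)\big)X .$$
This function again depends only on the pattern. For $w\in\{0,\dots,n\}^k$ put
$$R_{n,w}=\{F\in R_n:\ F(z\cdot X)=z_1^{w_1}\cdots z_k^{w_k}F(X)\text{ for all }z\}.$$

For functions $f_1,\dots,f_k$ on $V$ write
$$\langle f_1,\dots,f_k\rangle=\sum_{x\in V^k}f_1(x^1)\cdots f_k(x^k)\,X^{\operatorname{type}(x)} .$$
Say that $f$ has *level* $w$ if $Af=((q-1)n-qw)f$.

The operator $((q-1)nI-A)/q$ is the sum of the $n$ commuting projections $I-P$, one for each coordinate. So the symmetric matrix $K(z)^{\otimes n}$ multiplies a function of level $w$ by $z^w$. Therefore
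$$\langle f_1,\dots,f_k\rangle\in R_{n,w}\quad\text{whenever each }f_i\text{ has level }w_i. \tag{2}$$

The matrix $S$ represents $A$ on the functions that are constant on cells. Thus the commuting matrices $N_i$ are diagonalizable, with eigenvalues in $\{0,\dots,n\}$. Let $E_w$ be their joint spectral projectors, so that $\sum_wE_w=I$. By Lagrange interpolation, $E_w$ is a polynomial in $S_1,\dots,S_k$ with coefficients independent of the partition.

By (2), the entries of $T(X)E_w$ lie in $R_{n,w}$. Consequently
$$T(z\cdot X)=T(X)\,z_1^{N_1}\cdots z_k^{N_k}. \tag{3}$$

**Part (b).** Consider the map $(z,\xi)\mapsto z\cdot\xi$, where $\xi$ ranges over the subspace $\xi_1=\dots=\xi_k=0$. At $z=(1,\dots,1)$ and $\xi=o$, its derivative in $z_i$ is $((q-1)\mathbf e_0-\mathbf e_i)/q$, where $\mathbf e_\pi$ is the indicator of pattern $\pi$. Its differential there is therefore invertible.

By the inverse function theorem, $X=z(X)\cdot\xi(X)$ near $o$. Since $T(\xi)=T^{\rm core}(\xi)$, equation (3) proves (b). ∎

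## 3. Proof of Theorem 2

**Case A.** The forms $L_0,\dots,L_4$ are linearly independent, since
$$L_i-L_4=q(X_i-X_4),\qquad L_0-L_1-L_2-L_3+2L_4=q^2X_4 .$$
As a function on $Q^3$,
$$X=X_4+(X_1-X_4)\delta_{23}+(X_2-X_4)\delta_{13}+(X_3-X_4)\delta_{12}+L_4\,\delta_{123},$$
where $\delta$ indicates equality of the listed letters.

Let $g=(q-1,-1,\dots,-1)$. Then $\sum g=0$, while $\sum g^2$ and $\sum g^3$ are nonzero. Pairing $X$ with $1\otimes1\otimes1$, $1\otimes g\otimes g$ and $g\otimes g\otimes g$ gives $qL_0$, $L_1\sum g^2$ and $L_4\sum g^3$, respectively. Since $K(z)1=1$ and $K(z)g=zg$, the action of $z$ is
$$(L_0,L_1,L_2,L_3,L_4)\mapsto(L_0,\ z_2z_3L_1,\ z_1z_3L_2,\ z_1z_2L_3,\ z_1z_2z_3L_4). \tag{4}$$

The function $\lambda_0\lambda_4^2/\lambda_1^3$ has value $1$ and derivative $q^2$ at $t=0$. So $t(X)$ is well defined near $o$. Let $\xi=(1,0,0,0,t)$, so that $L_j(\xi)=\lambda_j$, and put $U_j=L_j(X)/\lambda_j$. By the choice of $t$, we have $U_0U_4^2=U_1U_2U_3$. Put
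$$z_i=U_i^{-1}\,(U_1U_2U_3/U_0)^{1/2}.$$
Then $U_0z_2z_3=U_1$, and similarly for $U_2$ and $U_3$. Also $U_0z_1z_2z_3=U_4$. By (4), $X=U_0\,(z\cdot\xi)$. Homogeneity and (3) now give
$$T(X)=U_0^n\,T(\xi)\,z_1^{N_1}z_2^{N_2}z_3^{N_3},$$
which is the stated formula. For $q=2$, the same argument with $X_4$ and $L_4$ omitted proves (1).

**Case B.** The $L_J$ form the Fourier transform on $G$, so they are linearly independent. With $g=(1,-1)$, the same pairing argument shows that $z$ multiplies $L_J$ by $\prod_{i\in J}z_i$. Thus $R_{n,w}$ is spanned by the monomials $\prod_JL_J^{m_J}$ of degree $n$ with $\sum_{J\ni i}m_J=w_i$ for all $i$.

Put $\varepsilon_i(J)=-1$ for $i\in J$, and $\varepsilon_i(J)=1$ otherwise. Put
$$\theta_i=n-2w_i=\sum_J\varepsilon_i(J)m_J .$$
The sum $\sum_i\varepsilon_i(J)\varepsilon_i(J')$ equals $4$ if $J'=J$, equals $-4$ if $J'=J^c$, and is $0$ otherwise. Hence
$$m_J-m_{J^c}=\tfrac14\sum_i\varepsilon_i(J)\theta_i. \tag{5}$$

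By Fourier inversion, $L_J(\xi)=\sqrt{L_JL_{J^c}}$. Therefore
$$\prod_JL_J^{m_J}=\prod_JL_J(\xi)^{m_J}\cdot\prod_JL_J^{(m_J-m_{J^c})/2}.$$
By (5), every $F\in R_{n,w}$ satisfies
$$F(X)=F(\xi)\prod_JL_J^{\sum_i\varepsilon_i(J)\theta_i/8}.$$
Apply this to the entries of $T(X)E_w$, use $E_wS_i=\theta_iE_w$, and sum over $w$. ∎

## 4. Proof of Theorem 3

### 4.1. The spaces $R_{n,w}$

In Case A put $u_0=L_1L_2L_3$ and $u_1=\Phi$. Expanding, with $i,j\in\{1,2,3\}$, gives
$$\begin{aligned}
\Phi={}&X_0^2X_4+X_0X_4^2+(q-2)X_4^3-X_0\sigma_2-X_4\sum_iX_i^2+\sum_{i\ne j}X_i^2X_j\\
&+(q-4)X_4\sigma_2-(q-3)(X_4^2\sigma_1+\sigma_3).
\end{aligned} \tag{6}$$

In Case B put $u_0=\sum_{\eta\in G_0}X_\eta^2-\sum_{i=1}^4X_i^2$ and $(u_1,u_2,u_3)=(\Psi_\alpha,\Psi_\beta,\Psi_\gamma)$. Then
$$L_JL_{J^c}=u_0+2\sum_{\eta\in\{\alpha,\beta,\gamma\}}(-1)^{|\eta\cap J|}\Psi_\eta .$$
So $u_0,\dots,u_3$ span the same space as the four products $L_JL_{J^c}$.

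In both cases $u_0,\dots,u_e$ are algebraically independent and $u_0(o)=1$. After setting $X_0=1$, the polynomials $u_1,\dots,u_e$ have no constant terms, and their linear parts are the $e$ core variables.

**Lemma 6.** Every nonzero $R_{n,w}$ has the form
$$\{\mu\,h(u_0,\dots,u_e):\ h\text{ homogeneous of degree }d\},$$
where $\mu$ is a monomial in the $L$'s and $d\le D$. The value $d=D$ occurs.

*Proof.* The space $R_{n,w}$ has a basis of monomials in the $L$'s.

In Case A, by (4), their exponent vectors differ by integer multiples of $(1,-1,-1,-1,2)$. The nonnegative vectors form an unbroken progression. So the basis consists of the monomials
$$\mu\,(L_0L_4^2)^j(L_1L_2L_3)^{d-j},\qquad 0\le j\le d,$$
and $3d\le n$.

In Case B, the differences $m_J-m_{J^c}$ are fixed by (5). Put $\mu=\prod_JL_J^{\max(m_J-m_{J^c},0)}$. The basis consists of $\mu$ times all products of $d$ factors of the form $L_JL_{J^c}$, and $2d\le n$.

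For $d=D$, take the space containing $L_0^{n-3D}u_0^D$ in Case A, and the one containing $L_\emptyset^{n-2D}u_0^D$ in Case B. ∎

In Case A, call the type of $(x,x,x)$ *trivial*. In Case B, call the types of $(x,x,y,y)$, $(x,y,x,y)$ and $(x,y,y,x)$ *trivial*. By distance invariance, counts of trivial types are determined by $S$. This remains true when the first vertex is fixed and its colour is given.

**Lemma 7.** Let $F\in R_{n,w}$.

(i) If the coefficients of $F$ at all trivial types vanish, then $F\in\mathfrak a$.

(ii) If its coefficients at all core types of size at most $D$ vanish, then $F=0$.

*Proof.* Assume $F\neq0$ and write $F=\mu\,h(u_0,\dots,u_e)$. Note that $\mu(o)=1$.

(i) In Case A, $h(1,0)=F(o)=0$, so $\Phi$ divides $F$.

In Case B, $F$ vanishes on the line $o+s\mathbf e_\alpha$. On this line $(u_0,\dots,u_3)=(1+s^2,s,0,0)$. By homogeneity, $h(u_0,u_1,0,0)$ is the zero polynomial. The same argument applies to $\beta$ and $\gamma$. So every monomial of $h$ involves at least two of $u_1,u_2,u_3$.

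(ii) Set $X_0=1$ and write
$$F=\mu\,u_0^d\,h(1,u_1/u_0,\dots,u_e/u_0).$$
The lowest homogeneous part of $F$ is the lowest homogeneous part of $h(1,\cdot)$, evaluated at the core variables. This is a nonzero polynomial in the core variables of degree at most $d\le D$, contrary to the hypothesis. ∎

### 4.2. All differences lie in $\mathfrak a$

Let $T$ and $T'$ come from partitions with the same $S$. The entries of $(T-T')E_w$ lie in $R_{n,w}$ and have zero coefficients at trivial types. They lie in $\mathfrak a$ by Lemma 7(i). Summing over $w$ gives $T\equiv T'\pmod{\mathfrak a}$.

In Case A the same lemma gives the value of every invariant explicitly:
$$T(X)\equiv\sum_w\mu_w\,T^0E_w\pmod\Phi .$$
Here $\mu_w$ is any monomial in the $L$'s lying in $R_{n,w}$, and $\mu_w=0$ if there is none.

### 4.3. The differences span $\mathfrak a\cap R_n$

If $(C_i)$ is equitable in $H(n_0,q)$, then the sets $C_i\times\{y\}$, for $y\in Q^{n-n_0}$, form an equitable partition of $H(n,q)$. Its quotient matrix depends only on the original one. The entries of its enumerator are the original entries multiplied by arbitrary monomials of degree $n-n_0$. It therefore suffices to realize each generator of $\mathfrak a$, up to a nonzero factor, as a difference.

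**Case A, $n=3$.** By §4.2, every difference is a scalar multiple of $\Phi$. We need only one nonzero difference.

A *line* is a set of $q$ vertices that agree outside one coordinate. For $C\subset Q^3$, let $\tau(x)$ be the sum of $|C\cap l|$ over the three lines $l$ through $x$. Then $x$ has $\tau(x)-3\cdot1_C(x)$ neighbours in $C$. So if $\tau$ is constant on $C$ and on its complement, these two sets form an equitable partition, and the two values of $\tau$ determine $S$.

Write $s=|C\cap l|$. The coefficient of $X_0^2X_4$ in $T_{111}$ is $\sum_ls(s-1)(s-2)$. The sums $\sum_ls=3|C|$ and $\sum_ls(s-1)=S_{11}|C|$ are determined by $S$. Thus we need two sets with the same values of $\tau$ and different $\sum_ls^3$.

Such a pair over an alphabet of size $p$ gives one over an alphabet of size $\nu p$, by taking preimages under a $\nu$-to-one map of letters. This multiplies $\tau$ by $\nu$ and $\sum s^3$ by $\nu^5$. Every $q\ge3$ is divisible by $4$ or by an odd $p\ge3$, so two constructions suffice.

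*Alphabet $\mathbb Z_4$.* Take $C=\{(x,y,z):x\equiv y\equiv z\bmod2\}$ and $C'=\{(x,y,z):x=y\}$. For both sets, $\tau$ is $6$ on the set and $2$ off it. Only $C'$ contains three points of a line, so the coefficients of $X_0^2X_4$ differ.

*Alphabet $\mathbb Z_p$, where $p=2h+1\ge3$.* Let $[u]\in\{0,\dots,p-1\}$ denote the residue of $u$. The sum
$$[y-x]+[z-y]+[x-z-1]$$
equals $p-1$ or $2p-1$. Let $C$ be the set where it equals $2p-1$.

Along a line, one summand has a fixed value $u$, and another summand $v$ runs through $0,\dots,p-1$. The sum is $2p-1$ exactly when $u+v\ge p$. So the line contains $u$ points of $C$. Hence $\tau=p-1+p\,1_C$. Each value of $u$ occurs on $3p$ lines, so $\sum s^3=3p^3h^2$.

Now let $C'=\{(x,y,z):[y-x]<h\}$. Lines in the first two directions contain $h$ points of $C'$. In the third direction, $ph$ lines are full and the others are empty. Hence $\tau=p-1+p\,1_{C'}$ and $\sum s^3=2p^2h^3+p^4h$.

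The two sums differ by $p^2h(p-h)(p-2h)\ne0$.

**Case B, $n=4$.** Partition $H(4,2)$ into its eight antipodal pairs $[x]$. The quotient matrix is the adjacency matrix of $K_{4,4}$. Exchanging the labels of $[0100]$ and $[0010]$ preserves it. Compare the entries of $T$ at the colours
$$([0000],[1100],[1000],[0100])\quad\text{and}\quad([0000],[1100],[1000],[0010]).$$
By §4.2, their difference is a linear combination of the three quartics $\Psi_\eta\Psi_{\eta'}$. The coefficient of $\Psi_\eta\Psi_{\eta'}$ equals the coefficient of the monomial $X_0^2X_\eta X_{\eta'}$.

For $\{\eta,\eta'\}=\{\alpha,\beta\}$ or $\{\alpha,\gamma\}$, this monomial requires $x^1$ and $x^2$ to be adjacent. It occurs in neither entry.

For $\{\beta,\gamma\}$, it occurs in the first entry, through the displayed representatives. It does not occur in the second, where $x^1+x^2+x^3+x^4\ne0$.

So the difference is a nonzero multiple of $\Psi_\beta\Psi_\gamma$. Permuting the four positions gives the other two generators.

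**Dimensions.** The space of invariants is dual to $R_n/(\mathfrak a\cap R_n)$. In Case A, the quotient of the polynomial ring by $\mathfrak a$ has Hilbert series $(1-y^3)/(1-y)^5$.

In Case B, the polynomial ring is free over $\mathbb C[u_0,\dots,u_3]$. A basis consists of the monomials in the $L$'s divisible by no $L_JL_{J^c}$. With $\deg u_j=2$, the ring $\mathbb C[u_0,\dots,u_3]/(u_1u_2,u_1u_3,u_2u_3)$ has Hilbert series
$$\frac{1+2y^2}{(1-y^2)^2}=\frac{1-3y^4+2y^6}{(1-y^2)^4}.$$
So the quotient by $\mathfrak a$ has Hilbert series $(1-3y^4+2y^6)/(1-y)^8$. Taking coefficients of $y^n$ completes the proof of (a).

### 4.4. Part (b)

Let $v,v'\in C_i$. The functions constant on cells form an $A$-invariant space. So does its orthogonal complement, which consists of the functions with sum zero on every cell. Hence
$$\langle 1_{\{v\}}-1_{\{v'\}},1_{C_{j_2}},\dots,1_{C_{j_k}}\rangle$$
is a sum of forms $\langle f_1,\dots,f_k\rangle$ in which every $f_j$ has a level, $f_1$ has sum zero on every cell, and $f_2,\dots,f_k$ are constant on cells.

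The coefficient of such a form at a trivial type is $\sum_xf_1(x)\varphi(x)$, where $\varphi$ is constant on cells by distance invariance. This coefficient is zero. By (2) and Lemma 7(i), the form lies in $\mathfrak a$. Averaging over $v'\in C_i$ proves (b).

### 4.5. Part (c)

Write $F_r$ for the coefficient of $X^r$ in $F$. By Lemma 7(ii), there are constants $\kappa_{w,r,c}$ such that $F_r=\sum_c\kappa_{w,r,c}F_c$ for all $F\in R_{n,w}$. Here $c$ runs over the core types of size at most $D$. Applying this to $T(X)E_w$ and summing over $w$ gives
$$T^r=\sum_cT^c\sum_w\kappa_{w,r,c}E_w,$$
which has the required form.

For minimality, suppose that statistics $Z_1,\dots,Z_s$ satisfy $T^r=\sum_jZ_jP_{r,j}(S_1,\dots,S_k)$ for all $r$ and all equitable partitions. Take the partition into singletons, for which $S=A$.

The linear map $y\mapsto T(X)y$ is onto $R_n$, because every type occurs. It sends the image of $E_w$ into $R_{n,w}$. Since $R_n=\bigoplus_wR_{n,w}$, it sends that image onto $R_{n,w}$.

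On the image of $E_w$, every $S_i$ acts as a scalar. So $T(X)y$ is a linear function of the $s$ numbers $Z_jy$. Thus $s\ge\dim R_{n,w}$ for every $w$, and Lemma 6 gives $s\ge\binom{D+e}e$. ∎

## 5. Proof of Theorem 4

Reordering a tuple or repeating one of its vertices does not affect whether it is forced. A subtuple of a forced tuple is forced: sum over the omitted colours and divide by the number of extensions, which is constant on the orbit.

By Theorem 3(a), in Cases A and B a tuple of type $r$ is forced if and only if no monomial of a listed generator of $\mathfrak a$ divides $X^r$.

**Part (a).** Pairs are forced by distance invariance. Suppose that a triple of distinct vertices is forced. Then no monomial in the first line of (6) divides $X^r$.

If $r_4=0$, at least two of $r_1,r_2,r_3$ are positive. The monomials $X_0X_iX_j$ and $X_i^2X_j$ force $r_0=0$ and $r_1,r_2,r_3\le1$. This gives $n\le3$, a contradiction.

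If $r_4>0$, then $r_0+r_4\le2$ and $r_1,r_2,r_3\le1$. Since $n\ge4$, at least two of $r_1,r_2,r_3$ are positive, and so $r_0=0$. Thus $X^r$ is divisible by some $X_iX_jX_4^2$ with $i\ne j$, or by $X_1X_2X_3X_4$. In either case it is divisible by a monomial of $X_4\sigma_2$ and by a monomial of $X_4^2\sigma_1+\sigma_3$. The coefficients $q-4$ and $q-3$ cannot both vanish, a contradiction.

**Part (b), sufficiency.** The antipodal map has matrix $K(-1)^{\otimes n}$, which is a polynomial in $A$. So it permutes the cells in a way determined by $S$. Replacing a vertex by its antipode therefore does not affect whether a tuple is forced.

Triples are forced by (1). Now consider at least four distinct vertices in a ball of radius $1$. The centre is unique, since two such balls share at most two vertices. The tuples in the orbit are counted by choosing the centre and then distinct neighbours of prescribed colours. This count depends only on $S$.

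**Part (b), necessity for quadruples.** The monomials of $\Psi_\eta\Psi_{\eta'}$ are all the products $X_\pi X_{\pi+\eta}X_{\pi'}X_{\pi'+\eta'}$. There is no cancellation, since the sign depends only on the number of factors indexed outside $G_0$.

So the multiset of the $n$ patterns of a forced quadruple contains no two disjoint pairs whose differences are distinct nonzero elements of $G_0$.

Replacing $x^i$ by its antipode adds pattern $i$ to every pattern. We may therefore translate the multiset by any element of $G$. Let $Y$ and $Z$ be the sets of patterns occurring in the two cosets of $G_0$, with $|Y|\ge|Z|$.

* Suppose $|Y|\le2$. Then each of $Y,Z$ lies in a coset of one subgroup $\{0,\eta\}$ of $G_0$. After reordering and translating, $\eta=\alpha$ and $Y\subseteq\{0,\alpha\}$. Then $Z\subseteq\{1,2\}$ or $Z\subseteq\{3,4\}$, so $x^3=x^4$ or $x^1=x^2$.
* Suppose $|Y|\ge3$. All three nonzero differences occur within $Y$, so $|Z|\le1$. No pattern of $Y$ occurs twice, since its two copies could be paired with two other elements of $Y$. After translating, $Y\subseteq\{1,2,3,4\}$ and $Z\subseteq\{0\}$. The quadruple then lies in the ball of radius $1$ about its coordinatewise majority.

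**Part (b), necessity in general.** Delete vertices that are equal or antipodal to earlier ones, and suppose that at least four remain. Let $B(c)$ be the ball of radius $1$ about $c$, and call $B(c)\cup B(\bar c)$ a *double ball*. Every four of the remaining vertices lie in a double ball. We must show that all of them do.

For $n\le3$, a double ball is the whole cube.

For $n=4$, a double ball is a parity class together with one antipodal pair. No four of the vertices split two and two by parity. So one parity class contains at most one of them, as required.

For $n\ge5$, two distinct double balls share at most two antipodal pairs. Indeed, if they meet, we may choose their centres with $d(c,c')\le2$. Then $d(c,\bar c')\ge3$, so every common pair has a representative in $B(c)\cap B(c')$. Hence the double ball through three of the vertices is unique, and it contains all the others. ∎

## 6. Proof of Theorem 5

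**Parts (a) and (b).** Use the familiar pair of linear codes
$$B_1=\langle110000,\,001100,\,000011\rangle,\qquad B_2=\langle110000,\,101000,\,111111\rangle .$$
Both are distance invariant, with weights $0,2,2,2,4,4,4,6$. Only $B_2$ contains a triangle with all sides $2$. This proves (b).

For (a), take
$$\{(x,\bar x,0^{12}):x\in B_1\}\ \cup\ \{(0^{12},x,\bar x):x\in B_2\}.$$
Every word has distances $0,4,4,4,8,8,8,12$ to its own half, and distance $12$ to all eight words of the other half. So the set is distance invariant. Only the words of the second half lie in triangles with all sides $4$.

**Part (c).** The number $(b+c)/\gcd(b,c)$ is a power of $2$ greater than $2$. So $b+c=4h$ for an integer $h$. The inequality $c-a>n/3$ says that $n<3h$. Also $n\ge b\ge2h+1$. Hence
$$h\ge2,\qquad a\le h-2,\qquad \ell\ge2h .$$
Put $\rho=c/(b+c)$. Then $\rho<1-\rho$ and $1-2\rho\ge1/(2h)$.

By [2, Theorem 3], the formal solution of the recursions is the Taylor expansion of (1) at $o$, with $X_0=1$. The only nonzero entries of $T^0$ are $T^0_{111}=2^n\rho$ and $T^0_{222}=2^n(1-\rho)$.

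Decompose
$$(1,0)^{\mathsf T}=\rho\,(1,1)^{\mathsf T}+(1-\rho,-\rho)^{\mathsf T}.$$
The two summands are eigenvectors of $(nI-S)/2$ with eigenvalues $0$ and $2h$. With weights $\rho$ and $1-\rho$, the first three moments of the second summand are $0$, $\rho(1-\rho)$ and $\rho(1-\rho)(1-2\rho)$. Substituting in (1) gives
$$\frac{T_{111}}{2^n\rho}=\rho^2L_0^n+\rho(1-\rho)L_0^{n-2h}\sum_{i=1}^3L_i^{2h}+(1-\rho)(1-2\rho)L_0^{n-3h}(L_1L_2L_3)^h .$$

Set $X_1=0$ and $X_2=X_3=s/2$. Then $L_0=1+s$, $L_1=1-s$ and $L_2=L_3=1$. The right side becomes
$$\rho\,p(s)+2\rho(1-\rho)(1+s)^{n-2h}+(1-\rho)(1-2\rho)\frac{(1-s)^h}{(1+s)^{3h-n}}, \tag{7}$$
where $p(s)=\rho(1+s)^n+(1-\rho)(1+s)^{n-2h}(1-s)^{2h}$. We bound the coefficient of $s^\ell$ in each of the three terms.

* The polynomial $p$ is palindromic of degree $n$ and begins $1+as$. So its coefficient of $s^\ell$ is $1$ or $a$.
* The second term has degree less than $\ell$.
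* Since $\ell$ is odd, the coefficient of $s^\ell$ in the last fraction is minus that in $(1+s)^h(1-s)^{-(3h-n)}$. The latter is at least $2^h$, because $\ell\ge h$ and $3h-n\ge1$.

The coefficient of $s^\ell$ in (7) is therefore at most
$$\rho\,\max(1,h-2)-(1-\rho)\,\frac{2^{h-1}}h .$$
We have $2^{h-1}/h\ge\max(1,h-2)$ for all $h\ge2$, by inspection for $h\le5$ and by induction afterwards. Since $\rho<1-\rho$, the coefficient is negative.

This coefficient is a positive multiple of the sum of $T^r_{111}$ over the types with $r_1=0$ and $r_2+r_3=\ell$. So one of these numbers is negative. ∎
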